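\documentclass[twoside]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The threshold for persistent oscillations\\
in Becker-D\"oring equations with atomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a finite Becker-D\"oring system in which clusters of the maximal size
$M$ are atomized at rate $K$, at the mass of its constant equilibrium. For
large $M$, Pego and Vel\'azquez found a sequence of Hopf bifurcations beginning
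at $K\sqrt M\approx1.898$. We prove that oscillations set in earlier, at the
asymptotically sharp threshold $K\sqrt M=\sqrt2$. Below it every solution
converges to equilibrium. Above it, however large $K$ is, a set of solutions of
positive measure fails to converge. For each fixed value of $K\sqrt M>\sqrt2$
we construct a periodic solution of relaxation type and find its period and
amplitude. We also prove that the Hopf bifurcations are supercritical, and that
the first produces stable periodic orbits.
\end{abstract}

\noindent{\it Keywords.} atomization, global stability, relaxation oscillation,
Hopf bifurcation

\noindent{\it Mathematics Subject Classification.} 34C23, 34C26, 34D23, 82C99

\section{Introduction}

In a coagulation-fragmentation system with detailed balance, a free energy
decreases along solutions and rules out sustained oscillations. For the
Becker-D\"oring equations this underlies the theory of Ball, Carr and Penrose
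\cite{BCP}. Without detailed balance, convergence to equilibrium is known
mainly in perturbative regimes \cite{FM,BT}. It can also fail: Pego and
Vel\'azquez \cite{PV} proved that a simple closed system of Becker-D\"oring
type undergoes Hopf bifurcations. A local bifurcation does not show where
global convergence ends, and our aim is to find that point for their model.

The unknowns are the densities $n_\ell$ of clusters of size
$\ell=1,\dots,M$. Put $N=M-1$ and
\[
J_\ell=n_1n_\ell-n_{\ell+1}\quad(1\le\ell\le N),\qquad J_M=Kn_M .
\]
Here $J_M$ is the rate at which clusters of size $M$ break up entirely into
monomers. The equations are
\begin{equation}\label{BD}
\D_tn_\ell=J_{\ell-1}-J_\ell\quad(2\le\ell\le M),\qquad
\D_tn_1=-J_1-\sum_{\ell=1}^NJ_\ell+MJ_M .
\end{equation}
They conserve mass and have the constant equilibrium $\bar n_\ell=A:=1+K$.
As in \cite{PV}, we work at the mass of this equilibrium. The phase space and
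the scaled atomization rate are
\[
\Sigma=\Big\{n\in[0,\infty)^M:\ \sum_\ell\ell n_\ell=\tfrac12AM(M+1)\Big\},
\qquad \kappa=K\sqrt M .
\]
The simplex $\Sigma$ is forward invariant. We show that, as $M\to\infty$, the
value $\kappa=\sqrt2$ separates global convergence in $\Sigma$ from persistent
oscillation. The results are stated in Section~\ref{s:main}, and
Section~\ref{s:formal} explains them formally.

\section{Background and motivation}

{\em Hopf bifurcations in this model.}
The analysis in \cite{PV} is spectral. It shows that $\bar n$ loses linear
stability near $\kappa=1.898$, and it yields periodic solutions for some
parameter values close to each of a sequence of critical ones. The direction of
these bifurcations and the stability of the orbits are left open there. We know
of no later work that settles this question or treats the global dynamics of
\eqref{BD}.

{\em Bursts of nucleation.}
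Oscillations have been computed in several models with shattering
\cite{MKSTB,BMK}. The work closest to ours, apart from \cite{PV}, is that of
Niethammer, Pego, Schlichting and Vel\'azquez \cite{NPSV} on a Becker-D\"oring
system with injection and removal. They derive a limit model formally, examine
the direction of its Hopf bifurcations by a formal expansion, and describe a
cycle in which a sharp peak of clusters is nucleated, transported and removed.
Our large periodic solutions follow a cycle of this kind. Here the diffusive
spreading of one peak determines the size of the next.

{\em Critical boundary layers.}
Near $\ell=M$, the system resembles a supercooled Stefan problem at critical
density. For such fronts the speed is inversely proportional to the deficit of
particles in a boundary layer, an idea that is central to the work of Dembo and
Tsai \cite{DT}. The layer also resembles the polarization model of Calvez,
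Hawkins, Meunier and Voituriez \cite{CHMV}, in which a drift proportional to
the boundary density produces a critical mass. Both analogies guided our
analysis, although we use no results from these papers.

\section{Reformulation, equilibria, and main results}\label{s:main}

\subsection{Reformulation}
Write $z=n_1$, $c=z-1$ and $H=\sum_{\ell\le N}n_\ell$. Then \eqref{BD} reads
\begin{align}
\D_tn_\ell&=\cL n_\ell:=z(n_{\ell-1}-n_\ell)+n_{\ell+1}-n_\ell,
\qquad 2\le\ell\le N,\label{bulk}\\
\D_tn_M&=zn_N-An_M,\label{right}\\
\D_tc&=-cH-z-z^2+n_2+(MK+1)n_M.\label{ceq}
\end{align}
We often regard $z(t)$ as given, so that $\cL$ is linear and obeys the maximum
principle. In the variable $x=M-\ell$ it becomes
$\cL f_x=z(f_{x+1}-f_x)+f_{x-1}-f_x$. For a constant $\rho$, the tail sums
\begin{equation}\label{Udef}
U_x(\rho)=\sum_{y=0}^{x-1}(\rho-n_{M-y})
\end{equation}
have time derivative $J_M-J_{M-x}$. Hence
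\begin{equation}\label{Ueq}
U_0=0,\qquad \D_tU_x=\cL U_x+Kn_M-\rho c\quad(1\le x\le M-2).
\end{equation}

\subsection{Equilibria and their linearization}
For each $z_0>0$ there is one equilibrium $n^*(z_0)$ with first component
$z_0$. It is positive, and $n^*_\ell(1)=(1+(M-\ell)K)/(1+NK)$; see
\cite[Section~3.1]{PV}. The only equilibrium with $n_1=0$ is $n^*(0)=0$.
By \eqref{bulk} and \eqref{right}, the differences
$d_\ell=n^*_\ell-n^*_{\ell+1}$ satisfy $d_\ell=z_0d_{\ell-1}$ and
$z_0d_N=(A-z_0)n^*_M$. So $n^*(z_0)$ is nonincreasing in $\ell$ if $z_0\le A$,
and nondecreasing if $z_0\ge A$. In particular, $\bar n$ is the only
equilibrium in $\Sigma$.

Let $B$ be the linearization of \eqref{BD} at $\bar n$, restricted to
perturbations of zero mass. Let $t_1<t_2<\cdots$ be the positive roots of
$\tan t=t$ with $\cos t<0$, and put
\[
r_j=\sqrt{1+t_j^2},\qquad \kappa_j^0=\sqrt{r_j-1};\qquad
\kappa_1^0\approx1.898 .
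\]

\begin{theorem}[{\cite[Theorem 3.2 and Section 10]{PV}}]\label{t:PV}
Fix $k\ge1$, $\beta_0\in(0,1)$ and $\beta\in(\kappa_k^0,\kappa_{k+1}^0)$. For
large $M$ there are numbers $\kappa_j(M)\to\kappa_j^0$, $1\le j\le k$, with the
following properties. If $\beta_0<\kappa<\beta$, the spectrum of $B$ in the
closed right half plane consists of one simple conjugate pair for each $j$ with
$\kappa_j\le\kappa$. The $j$th pair is imaginary only at $\kappa=\kappa_j$.
There it crosses the axis transversally from left to right, at
$\pm i\omega_jK/M$, and $\omega_j\to t_j$ as $M\to\infty$.
\end{theorem}

\subsection{Main results}
Our first theorem locates the threshold. It has no upper bound on $K$ and no
positive lower bound.

\begin{theorem}\label{t:threshold}
For each $\delta\in(0,1)$ there is $M_0$ such that the following hold for
$M\ge M_0$.
\begin{itemize}
\item[(i)] If $0<\kappa\le\sqrt2-\delta$, then $\bar n$ is globally
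asymptotically stable in $\Sigma$.
\item[(ii)] If $\kappa\ge\sqrt2+\delta$, the initial data whose solutions have
no limit as $t\to\infty$ form a set of positive Lebesgue measure in $\Sigma$.
This set has full measure if $\kappa\ge\kappa_1^0+\delta$.
\end{itemize}
\end{theorem}

The second gives periodic solutions throughout the scaling regime of
\cite{PV}, down to the threshold.

\begin{theorem}\label{t:large}
Let $\delta>0$ and $\sqrt2+\delta\le\kappa\le1/\delta$, and set
\[
b_M=\Big[\frac16\Big(\frac\kappa2-\frac1\kappa\Big)^2\log M\Big]^{1/3}.
\]
For $M\ge M_0(\delta)$, the system \eqref{BD} has a periodic solution in
$\Sigma$ with least period $T$ such that, uniformly in $\kappa$ as
$M\to\infty$,
\[
T\sim b_MM^{5/3},\qquad
\max_t(n_1-1)\sim\sqrt\kappa\,b_MM^{-1/12},\qquad
\min_t(n_1-1)\sim\frac{M^{-2/3}}{2b_M}.
\]
Moreover, all solutions that start in a certain nonempty open subset of
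$\Sigma$ satisfy
\[
\liminf_{t\to\infty}(n_1-1)\le M^{-0.66},\qquad
\limsup_{t\to\infty}(n_1-1)\ge M^{-0.09}.
\]
\end{theorem}

These oscillations are large compared with the equilibrium value
$n_1-1=\kappa M^{-1/2}$. For $\sqrt2<\kappa<\kappa_1^0$ they coexist with a
stable equilibrium. The third theorem answers the stability question of
\cite{PV}.

\begin{theorem}\label{t:hopf}
Fix $j\ge1$. For large $M$, the Hopf bifurcation at $\kappa_j(M)$ is
nondegenerate and supercritical. More precisely, let $a$ be the modulus of the
first Fourier coefficient of $c/K$, as a function of $s=M^{-1}\int c\,dt$. Along
the bifurcating branch,
\[
\kappa^2=\kappa_j^2\big(1+\chi_ja^2+O(a^4)\big),\qquad
\lim_{M\to\infty}\chi_j=\frac{7r_j^2-34r_j+23}{(r_j+1)(5r_j-3)}>0 .
\]
For small $a>0$ the orbits are orbitally asymptotically stable in $\Sigma$ if
$j=1$, and unstable if $j\ge2$.
\end{theorem}

We do not prove that the orbit in Theorem~\ref{t:large} is unique or stable,
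and we do not resolve the window $\kappa=\sqrt2+o(1)$. When $\kappa\to\infty$
with $M$, we obtain nonconvergence of almost all solutions but not the
existence of a periodic one.

Below, $C$ denotes constants depending only on $\delta$, or in
Section~\ref{s:hopf} on the fixed parameters. Asymptotic notation refers to
$M\to\infty$ and is uniform in the admissible $\kappa$ and solutions.

\section{A formal approximation}\label{s:formal}

This section is heuristic. The operator $\cL$ transports at speed $c$, so we
use $\sigma=\int c\,dt$ as a clock. Away from $\ell=M$ we expect
$n_\ell\approx1+p_\ell$, where $p$ is the boundary value $c$ carried inward.
Near $\ell=M$ we expect the stationary layer
$n_\ell\approx1+(c/K-1)z^{\ell-M}$, which holds $z(1/K-1/c)$ excess clusters.
Conservation of mass then gives
\begin{equation}\label{formal}
\frac1c-\frac cK\approx Y:=\frac1M\sum_\ell\ell p_\ell-L,\qquad
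L:=\frac{KM}2-\frac1K=\Big(\frac\kappa2-\frac1\kappa\Big)\sqrt M .
\end{equation}
When $\gamma=c/K$ is of order one, diffusion and the term $c/K$ can be dropped.
With $s=\sigma/M$ we obtain
\begin{equation}\label{limit}
\cM_\infty[\gamma](s):=\kappa^2\int_0^1x\big(\gamma(s-x)-1\big)\,dx
+1-\frac1{\gamma(s)}=0 .
\end{equation}

The threshold is the point where $L$ changes sign. If $L<0$, then
$Y\ge|L|$ and $c$ remains of order $K$. If $L>0$, the layer cannot hold all the
excess mass at a moderate value of $c$, and the following cycle becomes
possible.

A pulse of $\cN\gg L$ clusters travels at speed $c\approx M/(\cN\sigma)$. It
reaches size $M$ after a time $M\cN/2$, when its width is $w=\sqrt{M\cN}$. When
only $L$ of its clusters remain, $Y$ passes through zero with some slope $-g$,
where $g\approx L/w$ up to a logarithm. Now $c\approx-KY$ is large, and new
clusters are made according to $d^2Y/d\sigma^2=c/M$. After half a period of
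this harmonic oscillator the slope of $Y$ is reversed, and a new pulse of
$2Mg$ clusters has formed. Up to logarithms, the pulse size evolves by
$\cN\mapsto M\cN^{-1/2}$, with fixed point $M^{2/3}$.

\section{Analysis of the attractor below the threshold}

Assume $\kappa\le\sqrt2-\delta$, so that $q:=\kappa^2/2$ stays below $1$ by a
fixed amount. Let $\Omega$ be the intersection of the forward images of
$\Sigma$. It is compact and consists of orbits defined for all real $t$. Maxima
and minima in this section are taken over $\Omega$. At a point where one is
attained, the time derivative of the quantity vanishes. We shall show that
$\Omega=\{\bar n\}$.

We use comparison in the following form. Suppose a linear cooperative system is
exponentially stable. Then bounded sub- and supersolutions defined for all $t$
are ordered whenever their boundary data are, as one sees by sending the initial
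time to $-\infty$. This applies to \eqref{bulk} on a finite interval, with a
Dirichlet condition on the left and either a Dirichlet condition or
\eqref{right} on the right. Indeed, the homogeneous problem describes a random
walk that steps left at rate one and is killed at the left end.

\begin{lemma}\label{l:pos}
On $\Omega$ we have $c\ge0$ and $n_\ell\ge(M-\ell)/M$.
\end{lemma}
\begin{proof}
Let $z_0=\min(1,\min z)$. Since $n^*(z_0)$ is nonincreasing and $z\ge z_0$, it
is a subsolution of \eqref{bulk}--\eqref{right}. So $n\ge n^*(z_0)$ on
$\Omega$. Suppose $z_0<1$, and take $n\in\Omega$ with $z=z_0$. The right side
of \eqref{ceq} vanishes at both $n$ and $n^*(z_0)$. It is strictly increasing
in $n_2,\dots,n_M$, because $c<0$. Hence $n=n^*(z_0)\notin\Sigma$, a
contradiction. Thus $n\ge n^*(1)$, which gives both claims.
\end{proof}

\subsection{A maximum principle for partial moments}
Put $v=n-\bar n$ and $\theta=\sum_{k\le M}v_k$, and define
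\[
a_\pm=\max\big(0,\max(\pm v_1)\big),\qquad d=\max(a_+,a_-),\qquad
\xi_\pm=1\pm a_\pm/K .
\]
By Lemma~\ref{l:pos}, $a_-\le K$. For any sequence $u$ let
$R_\ell[u]=\sum_{k\le\ell}(k-1)u_k$, and write
$R^1_\ell=R_\ell[1]=\ell(\ell-1)/2$.

\begin{lemma}\label{l:moment}
Let $\lambda=K\xi_++M^{-3/4}$. On $\Omega$,
\begin{gather}
|\theta|\le2Md,\qquad \theta\ge-Ma_--5d,\qquad
R_\ell[v]\le a_+R^1_\ell+2Md,\label{theta}\\
\pm v_M\le(1+o(1))\frac M2\,\frac\lambda{1+\lambda}\,a_\mp+5d.\label{vM}
\end{gather}
\end{lemma}
\begin{proof}
For a sequence $u$, put $R=R[u]$ and $j_k=zu_k-u_{k+1}$. For
$2\le\ell\le N$ we have the identity
\begin{equation}\label{Gid}
\sum_{k<\ell}j_k-(\ell-1)j_\ell=zu_1+\cG R_\ell,
\end{equation}
where
\[
\cG R_\ell=c\sum_{k=2}^{\ell-1}u_k-\big(1+(\ell-1)z\big)u_\ell
+(\ell-1)u_{\ell+1}.
\]
Here $\cG$ acts on $R$ through $R_1=0$ and $u_k=(R_k-R_{k-1})/(k-1)$. Each sum
$\sum_{k=2}^\ell u_k$ is a combination of $R_2,\dots,R_\ell$ with positive
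coefficients. As $c\ge0$, the operator $\cG$ is cooperative.

Taking $u=1$ gives $\cG R^1=-z\le-1$, so the Dirichlet problem for
$\D_t-\cG$ is exponentially stable. For $u_k=e_k:=(1+\lambda)^{k-1}-1$, the
sequence $j_k$ is nonincreasing, because $c\le\lambda$. So $\cG R[e]\ge0$. For
$u=v$, the left side of \eqref{Gid} equals $\D_tR_\ell[v]$. Using conservation
of mass, we get
\[
\D_tR[v]=\cG R[v]+zv_1,\qquad R_M[v]=-\theta .
\]

Let $\Theta=\max|\theta|$ and $\tau=\Theta/R^1_M$. Comparison yields
\begin{equation}\label{barrier}
\pm R_\ell[v]\le(a_\pm+\tau)R^1_\ell-a_\pm R^1_M\frac{R_\ell[e]}{R_M[e]},
\end{equation}
since the right side is a supersolution equal to $\Theta$ at $\ell=M$. Drop the
last term and take the positive combination that gives $\sum_{k=2}^Mv_k$. This
shows $\pm\theta\le M(a_\pm+\tau)$. Hence $\Theta\le Md+2\Theta/N$, and
\eqref{theta} follows.

Finally, $Nv_M=R_M[v]-R_N[v]$ and $|R_M[v]|\le\Theta$. So \eqref{barrier} at
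$\ell=N$ gives
\[
\mp v_M\le a_\pm R^1_M\,\frac{e_M}{R_M[e]}+\frac{2\Theta}N .
\]
Since $\lambda\ge M^{-3/4}$, we have
$R_M[e]\sim Me_M(1+\lambda)/\lambda$. This proves \eqref{vM}.
\end{proof}

\begin{lemma}\label{l:contract}
We have $\xi_+\le(1-q)^{-1}+o(1)$ and
\begin{equation}\label{contract}
a_\pm\le(q+o(1))\,\xi_+a_\mp+o(d).
\end{equation}
\end{lemma}
\begin{proof}
As $c\ge0$, the function $\ell-1$ is a supersolution of \eqref{bulk}. The mass
constraint gives $n_M\le M$, so $n_2\le\max z+2$. At a maximum of $z$, equation
\eqref{ceq} then shows $z^2\le2+(MK+1)M$. Thus $d=O(M^{3/4})$, and
Lemma~\ref{l:moment} gives $H=NA+\theta-v_M\ge(1-o(1))M$.

Subtracting the equilibrium from \eqref{ceq}, we find
\[
\D_tv_1=-(H+1+z+A)v_1-K\theta+v_2+(MK+A)v_M .
\]
By \eqref{vM}, $|v_M|\le Md$, and the same linear supersolution gives
$|v_2|\le3d$. Also $K\theta=o(Md)$. At the extrema of $v_1$ we therefore obtain
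\[
a_\pm\le(1+o(1))\Big(K+\frac2M\Big)\frac M2\,\lambda a_\mp+o(d),
\]
which is \eqref{contract}. Divide the inequality for $a_+$ by $K$, and use
$a_-\le K$ and $d\le K\xi_+$. The result is $\xi_+-1\le(q+o(1))\xi_+$.
\end{proof}

\subsection{A sharper lower bound for the monomer density}
Lemma~\ref{l:contract} suffices when $\kappa$ stays below $1$. To reach
$\sqrt2$ we must replace $\xi_+$ by $\xi_-$ in the bound for $a_-$.

\begin{lemma}\label{l:sharp}
If $q\ge1/3$, then $1-\xi_-\le q\,\xi_-(\xi_+-1)+o(1)$.
\end{lemma}
\begin{proof}
The preceding lemmas and the maximum principle give $c=O(M^{-1/2})$,
$n_\ell=O(1)$ and $H=M+O(M^{1/2})$. Differentiating \eqref{ceq},
\[
\D_t^2c=-(H+1+2z+c)\,\D_tc+O(M^{1/2}).
\]
At the extrema of $\D_tc$ this shows $\D_tc=O(M^{-1/2})$. So \eqref{ceq} gives
\begin{equation}\label{cnM}
|Kn_M-c|\le C_1/M
\end{equation}
for some constant $C_1$.

Let $h=\lfloor M^{2/3}\rfloor$ and $V_x=U_x(A+a_+)+C_1x^2/M$. Since
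$\cL x^2\ge2$, equations \eqref{Ueq} and \eqref{cnM} show that $V$ is a
subsolution of \eqref{bulk}. We have $V_0=0$, and by \eqref{theta},
\[
V_h=\frac1M\sum_{k>M-h}(k-1)(a_+-v_k)+O(h^2/M)
\le\bar V:=\frac{a_+M}2+M^{0.4}.
\]
Note that $K\bar V=q(\xi_+-1)+o(1)$. Put $\nu=\min n_M$ and
$b=\min(1,\min n_{M-h})$. We claim that
\begin{equation}\label{bnu}
b\le\big(1+q(\xi_+-1)+o(1)\big)\nu .
\end{equation}
This is clear if $b\le\nu$ or $\nu\ge1-M^{-1/4}$. Otherwise we compare $V$ with
the solution itself, and get
\[
V_x\le\frac{\bar V}{b-\nu}(n_{M-x}-\nu),\qquad 0\le x\le h.
\]
Take $x=1$, at a point where $n_M=\nu$. There $V_1\ge1-\nu$. By
\eqref{right} and \eqref{cnM},
\[
n_N-\nu=(K-c)\nu/z\le(1+o(1))K(1-\nu)\nu .
\]
Cancelling $1-\nu$ proves \eqref{bnu}.

Lemma~\ref{l:pos} gives $b\ge h/M$. Hence \eqref{cnM} and \eqref{bnu} imply
$c_-:=\min c\ge Kb/C$. The function $1-(1+c_-)^{\ell-M}$ is a subsolution of
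\eqref{bulk} that lies below $n$ at both ends. Consequently
$b\ge1-\exp(-M^{1/6}b/C)$. As $b>0$, this forces $b\to1$. The lemma now follows
from \eqref{bnu}, since $\xi_-\ge\min(1,\nu)-o(1)$ by \eqref{cnM}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:threshold}(i)}
If $q\le1/3$, then $q\xi_+\le\frac12+o(1)$. If $q\ge1/3$, we use
\eqref{contract} in the form
\[
\xi_+-1\le q\,\xi_+(1-\xi_-)+o(1).
\]
Because $q\le1$, this implies $\xi_+\xi_-\le1+o(1)$. Inserting
Lemma~\ref{l:sharp}, we get $\xi_+-1\le q^2(\xi_+-1)+o(1)$, so $\xi_+\to1$.

In both cases $q\xi_+$ stays below $1$ by a fixed amount. Now \eqref{contract}
gives $d\le(q\xi_++o(1))d$, so $d=0$ for large $M$. By \eqref{barrier},
$v=0$ on $\Omega$. The forward images of $\Sigma$ thus shrink to $\bar n$, which
implies both global attraction and stability. \qed

\section{Analysis of the boundary layer above the threshold}\label{s:layer}

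In this section and the next, $\sqrt2+\delta\le\kappa\le1/\delta$. The number
$L$ in \eqref{formal} is then positive and of order $\sqrt M$. We define a
convex set of states that contain one pulse, and justify \eqref{formal} for
solutions that start there. A quantity is called {\em negligible} if it is
$O(M^{-j})$ for every $j$. We write $\|p\|=\sum_{k\ge2}|p_k|$ and fix
\begin{gather*}
c_0=M^{-0.669},\qquad X=\lfloor M^{0.67}\rfloor,\qquad \eta=X/M,\\
k_0=M^{0.9},\qquad\lambda_1=M^{-0.6},\qquad\lambda_2=M^{-0.5}.
\end{gather*}
Thus $e^{-c_0X}$ is negligible and $X^2/M\le M^{0.34}$.

\subsection{An exact linear equation and a set of initial data}
For $\lambda>0$ and a constant $\rho$, define
\[
W_x(\rho,\lambda)=U_x(\rho)
+(1+\lambda)\Big(\frac\rho K-\frac{n_{M-x}}\lambda\Big).
\]
This vanishes on the stationary layer with speed $\lambda$ and outer density
$\rho$. Put $S=Kn_M-\rho c$. Direct substitution using \eqref{right} and
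\eqref{Ueq} gives
\begin{equation}\label{Weq}
\D_tW_x=\cL W_x+S\quad(1\le x\le X),\qquad
\D_tW_0=zW_1-W_0-\frac{K+c\lambda}{1+\lambda}W_0+\frac AKS .
\end{equation}
We abbreviate $W^\pm_x(\lambda)=W_x(1\pm\eta,\lambda)$. Note that
\begin{equation}\label{Wmono}
W_x(\rho,\lambda')-W_x(\rho,\lambda)
=(\lambda'-\lambda)\Big(\frac\rho K+\frac{n_{M-x}}{\lambda\lambda'}\Big).
\end{equation}

Let $\cC$ be the set of $n\in\Sigma$ with the following properties.
\begin{itemize}
\item[(C1)] $|Kn_M-c|\le\eta c$, and $n_k\le M^{1/2}$ for all $k$.
\item[(C2)] $W^+_x(\lambda_1)\le0\le W^-_x(\lambda_2)$ for $0\le x\le X$.
\item[(C3)] There are nonnegative sequences $p^s$ and $p^b$ on $2\le k\le M$
whose sum $p$ satisfies
\begin{equation}\label{outer}
0\le p_k\le M^{-0.05},\qquad |n_k-1-p_k|\le M(1+c_0)^{k-M}.
\end{equation}
The pulse $p^s$ is supported in $|k-k_0|\le M^{0.8}$, and $\cN:=\|p^s\|$ lies
in $[M^{0.665},M^{0.668}]$. The background satisfies $\|p^b\|\le M^{0.35}$.
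\end{itemize}
Conditions (C1) and (C2) at $x=0$ imply $\lambda_1\le c\le\lambda_2$.

\begin{lemma}\label{l:C}
The set $\cC$ is compact and convex, and has nonempty interior in $\Sigma$.
\end{lemma}
\begin{proof}
All the conditions are linear inequalities in $(n,p^s,p^b)$, so $\cC$ is the
projection of a compact polytope. Take $p^b=0$, and take $p^s$ constant on its
window with $\cN=M^{2/3}$. Put
\[
n_1=1+\lambda,\qquad n_k=1+p^s_k+(\lambda/K-1)(1+\lambda)^{k-M}\quad(k\ge2).
\]
By the intermediate value theorem, $n\in\Sigma$ for some
$\lambda\in[M^{-0.57},M^{-0.56}]$. For $x\le X$ we have $W_x(1,\lambda)=0$ and
$n_{M-x}\ge\lambda/K$. By \eqref{Wmono}, replacing $\lambda$ with $\lambda_1$
or $\lambda_2$ lowers or raises $W_x$, respectively, by at least $1/(2K)$.
Replacing $\rho=1$ with $1\pm\eta$ changes it by only $O(M^{0.34})$. So (C2)
holds strictly. The same is true of (C1) and the last inequality in
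\eqref{outer}. Hence nearby points of $\Sigma$ lie in $\cC$, with the same $p$.
\end{proof}

\subsection{The speed as a function of the mass outside the layer}
Consider a solution with $n(0)\in\cC$, and let $\sigma(t)=\int_0^tc$. We label
times by their values of $\sigma$. Extend $p(0)$ by zero for $k>M$, and solve
\begin{equation}\label{peq}
\D_tp_k=\cL p_k\quad(2\le k<\infty),\qquad p_1=c .
\end{equation}
Define
\[
Y(t)=\frac1M\sum_{k=2}^{M-X}kp_k(t)-L .
\]
For the rest of this section we work on an initial time interval on which
\begin{equation}\label{H}
2c_0\le c\le M^{-0.05},\qquad \|p\|\le M^{0.669},\qquad \sigma\le2M .
\end{equation}
These inequalities are strict at $t=0$.

\begin{lemma}\label{l:persist}
The bounds \eqref{outer} and {\rm(C1)} persist. For $1/M\le\lambda\le C$,
\begin{equation}\label{far}
W^\pm_X(\lambda)=Y+\frac\lambda K-\frac{1+O(M^{-0.05})}\lambda+O(M^{0.34}).
\end{equation}
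\end{lemma}
\begin{proof}
The function $(1+c_0)^k$ is a supersolution of \eqref{bulk}. The difference
$n-1-p$ vanishes at $k=1$ and is at most $M$ in modulus at $k=M$. So the
maximum principle gives \eqref{outer}. In particular, $n_k-1-p_k$ is negligible
for $k\le M-X$.

Now split the identity $\sum k(n_k-1)=KM(M+1)/2$ at $k=M-X$. The terms with
$k>M-X$ sum to $-MU_X(1)$, with an error at most
\[
X\sum_{y<X}(1+n_{M-y})\le X\big(2X+|U_X(1)|\big).
\]
Since $|Y|=o(X)$, it follows first that $U_X(1)=o(X)$, and then that
\[
U_X(1)+1/K=Y+O(X^2/M).
\]
This proves \eqref{far}. It also shows that $\sum_kn_k=M+o(X)$.

As long as $|Kn_M-c|\le\eta c$, we have $n_M\le M^{1/2}$, and hence
$n_k\le M^{1/2}$ for all $k$. Then $H=M+o(X)$ and $K\D_tn_M=O(1)$. If
$Kn_M=(1\pm\eta)c$ at such a time, \eqref{ceq} gives
$\D_tc=\pm(1+o(1))cX$, because $cX\ge c_0X\to\infty$. So the derivative of
$Kn_M-(1\pm\eta)c$ is nonzero with sign $\mp$, and (C1) cannot fail.
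\end{proof}

\begin{lemma}\label{l:forget}
Let $1/M\le\lambda\le C$, and fix a sign. Suppose $\pm W^\pm_X(\lambda)\le0$
throughout an interval $I$ of values of $\sigma$.
\begin{itemize}
\item[(i)] If $\pm W^\pm_x(\lambda)\le0$ for $0\le x\le X$ at the beginning of
$I$, this holds throughout $I$.
\item[(ii)] If $|I|=8X$, then $\pm W^\pm_x(\lambda)\le M^{-10}$ for
$0\le x\le X$ at the end of $I$.
\end{itemize}
\end{lemma}
\begin{proof}
By (C1), $\pm S\le0$ when $\rho=1\pm\eta$. So the positive part $f$ of
$\pm W^\pm$ is a subsolution of \eqref{Weq} with $S$ replaced by zero, and
$f_X=0$. Multiply by $\psi_x=(1+c_0)^x$ and sum over $0\le x<X$. For $x\ge1$,
the coefficient of $f_x$ on the right is at most
\[
z\psi_{x-1}+\psi_{x+1}-(z+1)\psi_x
=-\frac{c_0(c-c_0)}{1+c_0}\psi_x\le-\frac{c_0c}4\psi_x .
\]
For $x=0$ it is at most $c_0-K/(1+\lambda)\le-c_0c/4$. Hence
$e^{c_0\sigma/4}\sum\psi_xf_x$ is nonincreasing. This proves (i). It also
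proves (ii), since $\psi_x\le e^{c_0X}$ and $f$ is bounded by a power of $M$.
\end{proof}

Let $\Gamma(y)$ be the positive root $\lambda$ of $1/\lambda-\lambda/K=y$. The
function $\Gamma$ is decreasing and satisfies
\begin{equation}\label{Gamma}
\Gamma(y)\sim1/y\quad\text{if }y\ge M^{0.3},\qquad
0\le\Gamma(y)-K\max(-y,0)\le\sqrt K\quad\text{for all }y .
\end{equation}

\begin{proposition}\label{p:speed}
Suppose $\sigma\ge8X$. Let $Y_+$ and $Y_-$ be the maximum and minimum of $Y$ on
$[\sigma-8X,\sigma]$. Then at time $\sigma$,
\[
(1-o(1))\,\Gamma(Y_++M^{0.35})\le c\le(1+o(1))\,\Gamma(Y_--M^{0.35}).
\]
\end{proposition}
\begin{proof}
Take $\lambda=(1-M^{-0.04})\Gamma(Y_++M^{0.35})$. It lies in $[1/M,C]$, since
$-L\le Y\le M^{0.669}$. By \eqref{far}, $W^+_X(\lambda)\le0$ on the interval.
Lemma~\ref{l:forget}(ii) at $x=0$ gives $Kn_M\ge(1-o(1))\lambda$, and (C1) gives
the lower bound. For the upper bound use $W^-$, with
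$\lambda=(1+M^{-0.04})\Gamma(Y_--M^{0.35})$.
\end{proof}

\subsection{Creation and transport of clusters}
With $z(t)$ given, \eqref{peq} is linear. Let $p^s(t)$ and $p^b(t)$ be the
solutions with zero boundary data and the initial data from (C3). For an
interval $I$ of values of $\sigma$, let $p^I$ be the solution with zero initial
data and boundary data $c\,\mathbf 1_I$.

\begin{lemma}\label{l:inject}
If $0\le\underline c\le c\le\overline c$ on $I$, then from the end of $I$ on,
\begin{equation}\label{number}
\underline c\,(|I|-X)\le\|p^I\|\le\overline c\,(|I|+X).
\end{equation}
Moreover,
\begin{equation}\label{first}
\frac d{d\sigma}\sum_{k\ge2}(k-1)p^I_k=\|p^I\|+O(1).
\end{equation}
\end{lemma}
\begin{proof}
Let $f$ be the solution whose boundary value is switched from $0$ to $1$ at some
time. From then on, $0\le f\le1$ and $\D_t\|f\|=c+(1-f_2)$. Since $c\ge c_0$,
summation by parts gives
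\[
\D_t\sum_{k\ge2}(1+c_0)^{1-k}(1-f_k)\le-(1-f_2).
\]
So $0\le\int(1-f_2)\,dt\le1/c_0\le X$. Subtracting two such solutions, we see
that the boundary data $\mathbf 1_I$ produce a total within $X$ of $|I|$.
Comparison now yields \eqref{number}. Finally, the time derivative of the sum in
\eqref{first} is $zp_1^I+c\|p^I\|$, and $0\le p^I_1\le c$.
\end{proof}

We record a consequence. Let $I$ be at distance at least $X$ from a point
$\sigma'\in[-2M,2M]$. Splitting $I$ dyadically according to $|\sigma-\sigma'|$,
we find that
\begin{equation}\label{dyadic}
c\le\frac{M^{0.336}}{|\sigma-\sigma'|}\ \text{ on }I
\quad\text{implies}\quad \|p^I\|+\int_Ic\,d\sigma\le M^{0.34}.
\end{equation}

Equation \eqref{peq} describes independent walkers that step right at rate $z$
and left at rate $1$. They are created at site $2$ and killed at site $1$.
Ignoring killing, the displacement between times $t'$ and $t$ is a difference of
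independent Poisson variables. Its mean is $\sigma(t)-\sigma(t')$, and its
variance is
\begin{equation}\label{var}
2(t-t')+\sigma(t)-\sigma(t')\le2\big(\sigma(t)-\sigma(t')\big)/c_0 .
\end{equation}
By the exponential maximal inequality, the following hold except with negligible
probability. A walker stays within $M^{0.84}$ of its mean path. Over a
$\sigma$-interval of length $2k_0$, it stays within $M^{0.79}$.

\section{Analysis of one cycle}

\begin{proposition}\label{p:return}
For $n(0)\in\cC$, define $\sigma_b$ and $T$ by
\[
\int_0^{\sigma_b}c\,d\sigma=M^{1/2},\qquad \sigma(T)=\sigma_b+k_0 .
\]
For large $M$ these are well defined, \eqref{H} holds on $[0,T]$, and
$n(T)\in\cC$. The pulse in $n(T)$ may be chosen with size
\begin{equation}\label{map}
\cN'\sim2L\sqrt{\frac{2M\log(\cN/L)}{\cN}} .
\end{equation}
Furthermore,
\begin{equation}\label{sizes}
T\sim\frac{M\cN}2,\qquad
\max_{[0,T]}c\sim\frac{\cN'}2\sqrt{\frac KM},\qquad
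\min_{[0,T]}c\sim\frac1\cN .
\end{equation}
\end{proposition}

\begin{proof}
Put $\sigma_0=M-k_0-M^{0.85}$. We follow the solution up to
$\sigma=\sigma_0+2k_0$. The estimates in Steps 1--4 hold as long as \eqref{H}
does, and Step~5 shows that \eqref{H} cannot fail.

{\bf Step 1: transport of the pulse.}
For $\sigma\le\sigma_0$, all but a negligible part of the pulse survives and
lies in $k\le M-X$. It contributes $\cN(k_0+\sigma+O(M^{0.8}))/M$ to $Y$. The
background contributes between $0$ and $M^{0.35}$ at all times.

For $\sigma\le8X$, the newly created clusters contribute $O(X^2/M)$, by
\eqref{first}. So $M^{0.56}\le Y\le M^{0.57}$ there. By \eqref{far} and
Lemma~\ref{l:forget}(i), condition (C2) persists on this interval. Hence
$\lambda_1\le c\le\lambda_2$ there, and $\|p^{[0,8X]}\|\le9X\lambda_2$.

For $8X\le\sigma\le\sigma_0$, the new clusters can only increase $Y$.
Proposition~\ref{p:speed} therefore gives $c\le2M/(\cN(k_0+\sigma))$. By
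\eqref{dyadic}, at most $2M^{0.34}$ new clusters are present in all. A second
application of Proposition~\ref{p:speed} yields
\begin{equation}\label{slow}
\frac1c\sim Y\sim\frac{\cN(k_0+\sigma)}M\quad(8X\le\sigma\le\sigma_0),\qquad
t(\sigma_0)\sim\frac{M\cN}2 .
\end{equation}

{\bf Step 2: exit of the pulse.}
Put $w^2=2t(\sigma_0)+\sigma_0\sim M\cN$. Let $\Psi$ be the upper tail of the
standard normal law, and define
\[
G(\sigma)=\sum_jp^s_j(0)\,\Psi\Big(\frac{j+\sigma-M+X}w\Big).
\]
We claim that for $\sigma\ge\sigma_0-8X$ the pulse contributes
$(1+O(M^{-0.14}))G+O(1)$ to $Y$. Both quantities are negligible if
$\sigma\ge\sigma_0+2M^{0.85}$. For smaller $\sigma$ there are three sources of
error. The weights $k/M$ equal $1+O(M^{-0.15})$ on the pulse. The Berry--Esseen
theorem contributes $O(\cN/w)=o(1)$. Lastly, the true variance is
$w^2(1+O(M^{-0.146}))$ by \eqref{var}. This changes $\Psi$ by a relative amount
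$O(M^{-0.146}\log^2M)$ if its argument is at most $\log M$ in modulus, and
negligibly otherwise. The claim follows.

In the same way, since $X/w=O(M^{-0.16})$, shifting $\sigma$ by at most $8X$
changes $G$ by $O(M^{-0.14}G+1)$.

Define $\sigma_*$, $g$ and $\Delta$ by
\[
G(\sigma_*)=L,\qquad g=-G'(\sigma_*),\qquad \Delta=\sqrt{M/K}.
\]
The initial pulse has width $O(M^{-0.03}w)$. So
$\xi=(k_0+\sigma_*-M)/w$ satisfies $\Psi(\xi)\sim L/\cN$. The asymptotics of
the normal tail give
\begin{equation}\label{g}
\xi\sim\sqrt{2\log(\cN/L)},\qquad g\sim\frac{L\xi}w,\qquad
M^{-0.334}\le g\le M^{-0.3324}.
\end{equation}
As $\Delta$ is of order $M^{3/4}$, we have $g\Delta\ge M^{0.41}$ and
$\xi\Delta/w\to0$. In particular, $G'\sim-g$ for
$|\sigma-\sigma_*|\le5\Delta$. We also have
\begin{equation}\label{tangent}
G(\sigma)-L\ge g(\sigma_*-\sigma)\qquad(\sigma\ge\sigma_0).
\end{equation}
Indeed, $G$ is convex for $\sigma\ge M-k_0+M^{0.8}$. For smaller $\sigma$ we
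have $G\ge\cN/3$, while the right side is $O(M^{0.52})$.

Let $\sigma_1=\sigma_*-\Delta$. On $[\sigma_0,\sigma_1]$ we have
$G-L\ge M^{0.41}$, and so $Y_--M^{0.35}\ge(G-L)/2$. Proposition~\ref{p:speed}
and \eqref{tangent} give $c\le3/(g(\sigma_*-\sigma))$. Thus \eqref{dyadic}
applies to this interval.

{\bf Step 3: the burst.}
For $\sigma\ge\sigma_1$, put
\[
s=\frac{\sigma-\sigma_*}\Delta,\qquad
\zeta(s)=\frac1{Mg\Delta}\sum_{k\ge2}(k-1)p_k^{[\sigma_1,\sigma]}\ \ge0 .
\]
Up to a negligible part, the clusters created after $\sigma_1$ lie in
$k\le3k_0$. By \eqref{first}, their contribution to $Y$ varies by
$O(M^{0.34})$ over an interval of length $8X$. Together with Step~2, this gives
\begin{equation}\label{Ypm}
Y_\pm=G(\sigma)-L+g\Delta\,\zeta(s)+O(M^{0.36}).
\end{equation}
Let $I_*$ be the interval $-1\le s\le4$. Since $\sqrt K=o(Kg\Delta)$,
Proposition~\ref{p:speed} and \eqref{Gamma} show that
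\begin{equation}\label{cburst}
c=Kg\Delta\big[(s-\zeta(s))_++o(1)\big]\quad\text{on }I_* .
\end{equation}
Note that $Kg\Delta^2=Mg$. By \eqref{number}, the number of clusters created in
$I_*$ is $O(Mg)$. So $\zeta'$ is bounded, by \eqref{first}. We may therefore
apply \eqref{number} on subintervals of length about $\sqrt{X\Delta}$ and add the
results. With \eqref{first} we get
\[
\zeta'(s)=\int_{-1}^s(r-\zeta(r))_+\,dr+o(1),\qquad\zeta(-1)=0 .
\]
By Gronwall's inequality, $\zeta$ converges uniformly on $[-1,4]$ to the
solution of the equation without error. That solution equals $0$ for $s\le0$,
$s-\sin s$ for $0\le s\le\pi$, and $2s-\pi$ for $s\ge\pi$. Hence
\begin{equation}\label{sine}
c=Kg\Delta\big[\mathbf 1_{[0,\pi]}(s)\sin s+o(1)\big]\quad\text{on }I_*,
\end{equation}
and $\|p^{I_*}\|\sim2Mg$ at all times after $I_*$.

{\bf Step 4: after the burst.}
For $s\ge4$, equation \eqref{first} gives $\zeta\ge(2-o(1))s-\pi$. By
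\eqref{tangent} and \eqref{Ypm},
\[
Y_--M^{0.35}\ge g\Delta\big((1-o(1))s-\pi\big)\ge g\Delta s/5 .
\]
So $c\le6/(g(\sigma-\sigma_*))$, and \eqref{dyadic} applies once more.
Altogether, the times outside $I_*$ contribute at most $4M^{0.34}$ to
$\|p\|$ and to $\int c\,d\sigma$.

{\bf Step 5: the a priori bounds.}
We have shown that $\|p\|\le2M^{0.668}$ and $c\le M^{-0.08}$. Also
$Y\le(1+o(1))\cN$, because the burst contributes only $O(gk_0)$ to $Y$. By
Proposition~\ref{p:speed} and Step~1, $c\ge(1-o(1))/\cN$. These bounds are
strictly stronger than \eqref{H}, which therefore holds up to
$\sigma_0+2k_0$.

By \eqref{sine} and Step~4, $\sigma_b\in I_*$. So $T$ is well defined, and
\[
\sigma(T)=M+\xi w+O(\Delta)<\sigma_0+2k_0 .
\]
Moreover, $T-t(\sigma_0)\le k_0/c_0=o(M\cN)$. Thus \eqref{slow} and
\eqref{sine} give \eqref{sizes}, once we know that $\cN'\sim2Mg$.

{\bf Step 6: return to $\cC$.}
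Condition (C1) and the bounds \eqref{outer} hold at time $T$, by
Lemma~\ref{l:persist}. On the last $\sigma$-interval of length $8X$ we have
$Y\sim2gk_0$, so $M^{0.56}\le Y\le M^{0.57}$. By \eqref{far} and
Lemma~\ref{l:forget}(ii),
\[
W^+_x(2\lambda_1)\le M^{-10},\qquad W^-_x(\lambda_2/2)\ge-M^{-10}
\qquad(0\le x\le X)
\]
at time $T$. Now \eqref{Wmono} gives (C2).

As the new pulse, take the restriction of $p^{I_*}(T)$ to
$|k-k_0|\le M^{0.8}$. The walkers created in $I_*$ have mean displacement
$k_0+O(\Delta)$, so this restriction omits only a negligible part. Hence
$\cN'\sim2Mg$. By \eqref{g}, this is \eqref{map}, and
$M^{0.665}\le\cN'\le M^{0.668}$.

The new background is the rest of $p(T)$ in $2\le k\le M$. The old pulse
contributes a negligible amount, and the clusters created outside $I_*$
contribute at most $4M^{0.34}$. A walker of the old background has mean
displacement $M+(1+o(1))\xi w$ and variance $(1+o(1))w^2$. By Chebyshev's
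inequality, it remains in $k\le M$ with probability $O(\xi^{-2})=o(1)$. So the
new background has norm $o(M^{0.35})$, and (C3) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Since $c>0$, the functions $\int c\,dt$ and $\int c^2\,dt$ are strictly
increasing. So $T$ depends continuously on $n(0)$, and $n(0)\mapsto n(T)$ is a
continuous map of $\cC$ into itself. By Lemma~\ref{l:C} and Brouwer's theorem,
it has a fixed point. The corresponding solution is periodic. Its least period
is $T$, because in $[0,T]$ the maximum of $c$ is attained only in $I_*$, and
$|I_*|<\sigma(T)/2$.

At the fixed point, both $\cN$ and $\cN'$ equal
$\sum_{k\le M/2}(n_k(0)-1)+O(M^{0.35})$. So \eqref{map} gives
$\cN^3\sim8L^2M\log(\cN/L)$. It follows that $\log(\cN/L)\sim\frac16\log M$,
and then that $\cN\sim2b_MM^{2/3}$. Substituting in \eqref{sizes} gives the
stated asymptotics.

Finally, every solution that starts in $\cC$ repeats the cycle forever. The last
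assertion follows from \eqref{sizes} and Lemma~\ref{l:C}.
\end{proof}

\section{Analysis of eigenvalues for large $\kappa$}

Theorem~\ref{t:PV} concerns bounded $\kappa$. The next lemma covers all larger
values. It uses the form of the eigenvectors from \cite[Section~5]{PV}.

\begin{lemma}\label{l:unstable}
There are absolute constants $\beta_*$ and $M_*$ such that $B$ has an
eigenvalue with positive real part whenever $\kappa\ge\beta_*$ and $M\ge M_*$.
\end{lemma}
\begin{proof}
The eigenvalue equations for $\ell\ge2$ are
\[
\lambda V_\ell=A(V_{\ell-1}-V_\ell)+V_{\ell+1}-V_\ell\quad(\ell\le N),\qquad
\lambda V_M=A(V_1+V_N-V_M).
\]
By conservation of mass, the equation for $\ell=1$ follows from these if
$\sum\ell V_\ell=0$. Put $\psi=1/(A\varphi)$ and
$f(\varphi)=A\varphi^N+1-\varphi^{-1}$. The displayed equations are solved by
\[
V_\ell=\varphi^{M-\ell}-\frac{f(\varphi)}{f(\psi)}\psi^{M-\ell},\qquad
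\lambda=(A-\varphi^{-1})(\varphi-1).
\]
Let $\varphi=1+\zeta/M$, with $\zeta$ in a fixed compact subset of
$\mathbb C\setminus\{0\}$. Uniformly for $\kappa\ge1$, we have
\[
f(\varphi)=O(A),\qquad f(\psi)\sim-K,\qquad 1-|\psi|\ge\frac K{2A},\qquad
\lambda\sim\frac{K\zeta}M .
\]
Since $A^2/(K^2M)\le2\kappa^{-2}+2/M$, it follows that
\[
\frac1{M^2}\sum_\ell\ell V_\ell
=\frac{e^\zeta-1-\zeta}{\zeta^2}+O(\kappa^{-2})+o(1).
\]
The function $e^\zeta-1-\zeta$ has order one and is not a polynomial times an
exponential. By Hadamard's theorem it has infinitely many zeros. They satisfy
$e^{\re\zeta}=|1+\zeta|$, so some zero has positive real part. Rouch\'e's
theorem on a small disk about that zero completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}(ii)]
For $\kappa\le\kappa_1^0+\delta$, apply Theorem~\ref{t:large}, with a smaller
$\delta$ if needed. For larger $\kappa$, Theorem~\ref{t:PV} and
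Lemma~\ref{l:unstable} show that $B$ has an unstable eigenvalue. A convergent
solution must tend to $\bar n$, the only equilibrium in $\Sigma$. It therefore
eventually lies in a fixed local center-stable manifold, which has positive
codimension. The preimages of this manifold under the flow at integer times form
a null set.
\end{proof}

\section{Analysis of the Hopf bifurcations}\label{s:hopf}

Near $\bar n$ we have $c>0$, so we may use $s=\sigma/M$ as time. Prescribe a
periodic function $\gamma(s)=c/K$ close to $1$. The exponentially stable linear
system \eqref{bulk}--\eqref{right} then has a unique periodic solution. It
depends analytically on $\gamma$, the frequency and $\kappa$. Define
\[
\cM[\gamma]=\frac KM\sum_{\ell=1}^M\ell(n_\ell-A).
\]
Periodic solutions of \eqref{BD} in $\Sigma$ near $\bar n$ satisfy
$\cM[\gamma]=0$. The direction of bifurcation depends on finitely many Taylor
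coefficients of $\cM$, which we now compare with those of \eqref{limit}.

\subsection{Convergence of Taylor coefficients}
Let $\gamma=1+\sum_ia_ie^{\lambda_is}$, with finitely many terms. Expand $n$ as
a formal power series in the variables $a_ie^{\lambda_is}$. This makes sense for
complex $\lambda_i$ and $\kappa$ as well.

\begin{lemma}\label{l:taylor}
Each Taylor coefficient of $\cM[\gamma]$ is defined for large $M$ and converges
to that of $\cM_\infty[\gamma]$. The convergence is locally uniform for
$\lambda_i\in\mathbb C$ and $\kappa$ in a thin sector about the positive real
axis.
\end{lemma}
\begin{proof}
Write $J_\ell=c(1+K\phi_\ell)$ for $1\le\ell\le M$. Solving
$n_\ell=(J_\ell+n_{\ell+1})/z$ downward from $n_M=J_M/K$, we obtain
\begin{equation}\label{rep}
n_\ell=1+K\langle\phi\rangle_\ell+z^{\ell-M}(\gamma-1)(1+K\phi_M),\qquad
\langle\phi\rangle_\ell:=\sum_{k=\ell}^Ncz^{\ell-k-1}\phi_k+z^{\ell-M}\phi_M .
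\end{equation}
The remaining equations are
\begin{equation}\label{phi}
\phi_\ell-\phi_1+\frac1{MK}\sum_{k=2}^\ell\D_sn_k=0,\qquad n_1=1+K\gamma .
\end{equation}
For $\gamma$ in a small complex disk about $1$ we have $|z|\ge e^{|K|/2}$. By
Cauchy's estimates, each Taylor coefficient of $z^{-j}$ is $O(e^{-|K|j/2})$.
The weights in $\langle\cdot\rangle_\ell$ sum to $1$. Thus each Taylor
coefficient of this operator is bounded in the maximum norm and acts over
distances $O(\sqrt M)$. Those of positive order annihilate constants.

Let $\phi^\alpha$ and $\gamma^\alpha$ be the coefficients with multi-index
$\alpha$, and put $\Lambda=\sum\alpha_i\lambda_i$. We show by induction that
$\phi^\alpha$ is uniformly bounded, and that for every $\vartheta<1$,
\begin{equation}\label{ind}
\phi^\alpha_\ell-\gamma^\alpha e^{-\Lambda\ell/M}\to0
\quad\text{uniformly for }\ell\le\vartheta M .
\end{equation}
We have $\phi^0=1$. Let $\langle\cdot\rangle^0$ denote the average with $c=K$.
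For $\alpha\ne0$, equations \eqref{phi} give
\begin{equation}\label{volt}
\phi^\alpha_\ell-\phi^\alpha_1
+\frac\Lambda M\sum_{k=2}^\ell\langle\phi^\alpha\rangle^0_k=f_\ell,\qquad
\langle\phi^\alpha\rangle^0_1=\gamma^\alpha+f_0,
\end{equation}
where $f$ involves only coefficients of lower order.

The last term of $n_k$ in \eqref{rep} contributes at most
$C|MK|^{-1}\sum_{k\le\ell}e^{-|K|(M-k)/2}$ to $f_\ell$, and an exponentially
small amount to $f_0$. The other contributions come from positive-order
coefficients of the average, applied to lower-order coefficients of $\phi$. By
the induction hypothesis, $f$ is therefore bounded, and $f_\ell\to0$ uniformly
for $0\le\ell\le\vartheta M$.

If $\phi^\alpha$ is bounded, then $\phi^\alpha_\ell-f_\ell$ is uniformly
Lipschitz in $x=\ell/M$. Every subsequential limit of $\phi^\alpha$ on $[0,1)$
then solves $\phi'=-\Lambda\phi$ with $\phi(0)=\gamma^\alpha$, which gives
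\eqref{ind}. The same compactness argument shows that \eqref{volt} is uniformly
invertible in the maximum norm. Otherwise, solutions of norm one with right
sides tending to zero would have a uniform subsequential limit with
$\phi'=-\Lambda\phi$ and $\phi(0)=0$, which is impossible. This completes the
induction.

By \eqref{rep},
\[
\cM[\gamma]=\frac{\kappa^2}{M^2}\sum_\ell\ell\big(\langle\phi\rangle_\ell-1\big)
+(\gamma-1)(1+K\phi_M)\,\frac KM\sum_\ell\ell z^{\ell-M}.
\]
Coefficient by coefficient, the first term tends to the integral term in
\eqref{limit}, by bounded convergence. The second tends to $(\gamma-1)/\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:hopf}}
By Theorem~\ref{t:PV} and the Hopf bifurcation theorem \cite{HKW}, the small
periodic orbits form an analytic branch. The critical eigenvector has nonzero
first component, because \eqref{bulk}--\eqref{right} is stable when $n_1$ is
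fixed. So we may parametrize the branch by $a$, and write
\begin{gather*}
\gamma=1+2a\cos\omega s+a^2\big(u_0+2\re(u_2e^{2i\omega s})\big)+O(a^3),\\
\omega=\omega_j+\omega'a^2+O(a^4),\qquad
\kappa^2=\kappa_j^2\big(1+\chi_ja^2+O(a^4)\big).
\end{gather*}
In the equation $\cM[\gamma]=0$, the terms of order $a^2$ give linear equations
for $u_0$ and $u_2$. The first harmonic at order $a^3$ gives a real linear system
for $(\omega',\chi_j)$. By Lemma~\ref{l:taylor}, the coefficients of these
equations converge to those for $\cM_\infty$. This includes derivatives in
$\omega$ and $\kappa$, by Cauchy's formula. It suffices to solve the limiting
equations and see that they are nonsingular.

With $u=\gamma-1$, equation \eqref{limit} is $D(\D_s)u=u^2-u^3+O(u^4)$, where
\[
D(\lambda)=1+\kappa^2\,\frac{1-(1+\lambda)e^{-\lambda}}{\lambda^2}.
\]
From now on, let $\omega=t_j$, $r=r_j$ and $\kappa^2=r-1$. Then
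$e^{i\omega}=-(1+i\omega)/r$ and $D(i\omega)=0$, so that
$\kappa^2\D_{\kappa^2}D(i\omega)=-1$. We compute
\[
D(0)=\frac{r+1}2,\qquad D(2i\omega)=\frac{r+1+2i\omega}{2(1+i\omega)},\qquad
D'(i\omega)=\frac{\omega(r-1)-i(r+1)}{\omega r}.
\]
The limiting equations are $D(0)u_0=2$, $D(2i\omega)u_2=1$ and
\begin{equation}\label{third}
i\omega'D'(i\omega)-\chi=E:=2u_0+2u_2-3 .
\end{equation}
They are nonsingular, since $D(0)$, $D(2i\omega)$ and $\re D'(i\omega)$ are
nonzero. Using $\omega^2=r^2-1$, we find
\[
E=\frac{-7r^2+38r-19+4i\omega(r-1)}{(r+1)(5r-3)} .
\]
Multiply \eqref{third} by $\omega(r-1)+i(r+1)$ and take real parts. This
eliminates $\omega'$ and leaves
\[
\chi=-\re E+\frac{r+1}{\omega(r-1)}\im E=\frac{7r^2-34r+23}{(r+1)(5r-3)} .
\]
The numerator is positive for $r\ge4.1$. Since $\tan4<4$, we have $t_1>4$, and
so $r_j>\sqrt{17}>4.1$ for every $j$. Hence $\chi_j>0$ for large $M$.

The orbits thus exist on the side where the critical pair of eigenvalues is
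unstable. By exchange of stability \cite{HKW}, the small nontrivial Floquet
exponent is negative. The remaining nontrivial exponents are close to the other
eigenvalues of $B$. By Theorem~\ref{t:PV}, these all have negative real part if
$j=1$, while $2(j-1)$ of them have positive real part if $j\ge2$. \qed

\end{document}
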